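\documentclass[10pt,final,technote]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\ensuremath{\mathrm{Aut}}}
\newcommand{\wt}{\ensuremath{\mathrm{wt}}}
\newcommand{\Z}{\ensuremath{\mathbf{Z}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Reconstructing Diameter Perfect Codes over Arbitrary Alphabets
from Their Minimum Distance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary 1-perfect and extended 1-perfect codes are known to be
determined by their minimum distance graphs. We prove that every
diameter perfect code over every alphabet, other than an MDS code of
dimension at most two, can be reconstructed from its minimum distance
graph in time polynomial in the size of the graph. The class consists of
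the perfect codes, the extended perfect codes and the MDS codes, linear
or not. With three further exceptions, all binary and of length at most
eight, the code and the graph have isomorphic automorphism groups.
Reconstruction is shown to fail in general for MDS codes of dimension
two and for perfect codes over mixed alphabets.
\end{abstract}

\section{Introduction}

Let $q\ge2$ be an integer, not necessarily a prime power. By a
\emph{code} of length $n$ we mean any subset $C$ of $\Z_q^n$ with at
least two elements. We write $d_H$ for the Hamming distance and $\wt$
for the Hamming weight, and we call $C$ an $(n,|C|,d)_q$ code if its
minimum distance is $d$. An \emph{equivalence} is a map of $\Z_q^n$ that
permutes the coordinates and, independently in each coordinate, the
symbols. Those that preserve $C$ form the group $\Aut(C)$. The code has
\emph{strength} $\tau$ if the restriction of a uniformly random codeword
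to any set of at most $\tau$ coordinates is uniformly distributed.

A code is \emph{$r$-perfect} if the balls of radius $r$ about its
codewords partition the space. We say that $C$ has \emph{type} $(r,j)$,
where $r,j\ge0$, if $d=2r+j+1$ and
\[
 |C|\sum_{i=0}^r\binom{n-j}{i}(q-1)^i=q^{n-j}.
\]
Deleting any $j$ coordinates of such a code leaves an $r$-perfect code
of the same size. Type $(r,0)$ gives the perfect codes and type $(r,1)$
the \emph{extended perfect} codes. Type $(0,j)$ gives the \emph{MDS
codes}; these have $q^k$ codewords and strength $k$, where $k=n-d+1$ is
the \emph{dimension}. A code that has some type is \emph{diameter
perfect}. By the diametric theorem~\cite{AK98}, these are precisely the
codes that attain Delsarte's code--anticode bound; see~\cite{AAK01}.

In the \emph{minimum distance graph} $G(C)$, two codewords are
\emph{neighbors} if their Hamming distance is $d$. An isomorphism
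between two such graphs is a \emph{weak isometry} of the codes. To
\emph{reconstruct} $C$ is to produce an equivalent code from the
unlabeled graph $G(C)$. The parameters $n$, $q$ and $d$ are not part of
the input.

Answering a question of Phelps and LeVan~\cite{PL99},
Avgustinovich~\cite{A01} proved that weakly isometric binary 1-perfect
codes are equivalent. Mogilnykh, \"Osterg{\aa}rd, Pottonen and
Solov'eva~\cite{MOPS09} reconstructed the binary extended 1-perfect
codes from maximum cliques in block graphs of Steiner quadruple systems,
and determined the automorphism groups of the minimum distance graphs.
Extended Preparata codes were then treated in~\cite{FP10}, and long
Preparata codes, extended or punctured, in~\cite{M09}. All these codes
are binary. For general $q$, the minimum distance graphs of perfect and
MDS codes are known to be connected~\cite{RRFH26}, and there are results
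on maps that preserve \emph{all} distances~\cite{SAHH98,D15}, but we are
not aware of a reconstruction theorem.

Our main result, Theorem~\ref{thm:main}, is that every diameter perfect
code can be reconstructed unless it is an MDS code of dimension at most
two. In place of cliques, the proof uses one eigenspace of the graph.
Section~\ref{sec:coord} shows how to recover a code from the linear span
of its coordinate functions. We identify this span as a Laplacian
eigenspace for MDS codes in Section~\ref{sec:mds}, and for the other
diameter perfect codes in Section~\ref{sec:perfect}. Automorphism groups
are the subject of Section~\ref{sec:aut}, and Section~\ref{sec:limits}
contains the counterexamples. Some closing remarks are made in
Section~\ref{sec:concl}.

\section{Isometries and Coordinate Functions}\label{sec:coord}

For functions on $C$ we use the inner product
$\ip{f}{g}=|C|^{-1}\sum_{\x\in C}f(\x)\overline{g(\x)}$. Functions are
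real, except where characters are used in Section~\ref{sec:perfect}. For
a coordinate $i$ and a symbol $a$, define the \emph{coordinate function}
\[
 u_{i,a}(\x)=\begin{cases}q-1&\text{if }x_i=a,\\-1&\text{otherwise,}
 \end{cases}
\]
and let $V=V(C)$ be the span of all the $u_{i,a}$. Consider the
condition
\begin{itemize}
\item[(S)] $q\ge3$ and $C$ has strength 3, or $q=2$ and $C$ has
strength 4.
\end{itemize}

\begin{Lem}\label{lem:coord}
A code $C$ satisfying (S) can be recovered up to equivalence from $V$,
given as a space of functions on an unlabeled set. If $V$ is given by a
rational basis, this takes polynomial time. If $C'$ also satisfies (S)
and a bijection $\varphi:C\to C'$ carries $V(C)$ to $V(C')$, then the
two codes have the same length and alphabet, and $\varphi$ extends to a
unique equivalence.
\end{Lem}

\begin{IEEEproof}
The functions in $V$ have mean zero, and strength 2 gives
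\begin{equation}\label{eq:gram}
 \ip{u_{i,a}}{u_{l,b}}=\begin{cases}0&\text{if }i\ne l,\\
 -1&\text{if }i=l,\ a\ne b,\\ q-1&\text{if }i=l,\ a=b.\end{cases}
\end{equation}
Hence $v_\y=\sum_iu_{i,y_i}$ is the unique element of $V$ with
$\ip{f}{v_\y}=f(\y)$ for all $f\in V$. It can therefore be computed from
$V$ for each $\y\in C$.

Let $P$ be the orthogonal projection onto $V$. By strength 3 we have
$P(u_{i,a}u_{l,b})=0$ for $i\ne l$. Multiplying out within one
coordinate gives, for $a\neq b$,
\begin{equation}\label{eq:prod}
\begin{split}
 P(u_{i,a}^2)&=(q-2)u_{i,a},\\
 P(u_{i,a}u_{i,b})&=-u_{i,a}-u_{i,b}.
\end{split}
\end{equation}
In particular $P(v_\y^2)=(q-2)v_\y$, which determines $q$.

Fix $\x\in C$. For a set $S$ of coordinates put
$g_S=\sum_{i\in S}u_{i,x_i}$. Given $\y\in C$, let
$S'=\{i\in S:y_i=x_i\}$. We claim that $g'=g_{S'}$ can be computed from
$g=g_S$ and $v_\y$, without knowing $S$.

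Suppose that $q\ge3$, and define $Tf=P(gf)$. Put $g''=g-g'$ and
$h=\sum_{i\in S\setminus S'}u_{i,y_i}$. By~(\ref{eq:prod}),
\begin{align*}
 Tv_\y&=(q-2)g'-g''-h,\\
 T^2v_\y&=(q-2)^2g'-(q-3)g''+h,
\end{align*}
and so $q(q-2)g'=T^2v_\y+Tv_\y+(q-2)g$.

Suppose that $q=2$. The functions $\varepsilon_i=u_{i,x_i}$ take the
values $\pm1$, and $v_\y=\sum_ib_i\varepsilon_i$, where $b_i=1$ if
$y_i=x_i$ and $b_i=-1$ otherwise. By strength 4, a product of four of
the $\varepsilon_i$ has mean 1 if the indices can be matched in equal
pairs, and mean 0 otherwise. Thus
\[
 P(g^2v_\y)=\ip{g}{g}v_\y+2\ip{g}{v_\y}g-2\sum_{i\in S}b_i\varepsilon_i.
\]
The last sum is $2g'-g$, and the claim follows.

Now start from $g_S$ with $S\neq\emptyset$, run through all $\y\in C$,
and replace $g_S$ by $g_{S'}$ whenever $g_{S'}\ne0$. For any two
coordinates $i,l$, some codeword agrees with $\x$ in $i$ but not in $l$,
so $i$ and $l$ cannot both survive. The outcome is therefore a single
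function $u_{i,x_i}$. We first apply this to $v_\x$, then to
$v_\x-u_{i,x_i}$, and so on, until all $n$ summands of $v_\x$ have been
found. Doing this for every $\x$ yields the set of all coordinate
functions. They are grouped into coordinates by~(\ref{eq:gram}), and
their values tell which codewords carry which symbol. The procedure
takes polynomial time, since $n(q-1)=\dim V<|C|$.

Only $V$, pointwise products and the inner product were used. Hence
$\varphi$ carries the coordinate functions of $C$ to those of $C'$ and
respects the grouping. This matching of pairs $(i,a)$ defines an
equivalence extending $\varphi$. It is the only one, because distinct
pairs give distinct functions.
\end{IEEEproof}

A code is \emph{metrically rigid} if every map $C\to\Z_q^n$ that
preserves all distances extends to an equivalence. This property is
studied for perfect and certain MDS codes in~\cite{SAHH98}, and proved
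for sufficiently long binary codes containing a 2-design in~\cite{AS03}.
An extension theorem for additive isometries of additive MDS codes of
dimension other than two is given in~\cite{D15}. By
Lemma~\ref{lem:coord}, strength alone is enough.

\begin{Thm}\label{thm:rigid}
Every code satisfying (S) is metrically rigid.
\end{Thm}

\begin{IEEEproof}
The distance distribution of a code determines its
strength~\cite{D73}, so an isometric image also satisfies (S). No
nonzero element of $V$ is orthogonal to all the $v_\y$, so these
functions span $V$. Since $v_\y(\x)=n(q-1)-q\,d_H(\x,\y)$, the isometry
carries $V$ to the corresponding space of the image, and
Lemma~\ref{lem:coord} applies.
\end{IEEEproof}

For example, weakly isometric punctured Preparata codes are
isometric~\cite[Theorem~1]{M09}, and they have strength at least
5~\cite{SZZ71}. They are therefore equivalent for every length; the
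restriction $n\ge2^{10}-1$ in~\cite{M09} can be dropped.

It remains to find $V$ from the graph. The \emph{Laplacian} of $G(C)$ is
the self-adjoint operator
\[
 (Lf)(\x)=\sum_{\y\sim\x}\bigl(f(\x)-f(\y)\bigr),
\]
where $\sim$ denotes adjacency. Suppose that, for every $\x\in C$, every
$i$ and every $a\ne x_i$, exactly $\lambda_1$ neighbors $\y$ of $\x$
have $y_i=a$. Since the values of $u_{i,b}$ on the $q$ symbols sum to
zero, we get $Lu_{i,b}=q\lambda_1u_{i,b}$. Thus
\begin{equation}\label{eq:first}
 Lf=\Lambda_1f\quad\text{for }f\in V,\qquad \Lambda_1=q\lambda_1.
\end{equation}
Our task will be to prove the following stronger property.
\begin{itemize}
\item[(E)] The least positive eigenvalue of $L$ is an integer, and its
eigenspace is exactly $V$.
\end{itemize}

\begin{Lem}\label{lem:reduce}
Codes satisfying (S) and (E) can be reconstructed in time polynomial in
$|C|$. A weak isometry between two such codes extends to a unique
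equivalence.
\end{Lem}

\begin{IEEEproof}
Find the least integer $\Lambda$ in $[1,|C|]$ for which $L-\Lambda I$ is
singular. The kernel is $V$, and a graph isomorphism preserves this
description. Now use Lemma~\ref{lem:coord}.
\end{IEEEproof}

\section{Reconstructing MDS Codes}\label{sec:mds}

The induction below is an instance of Garland's local-to-global method
for spectral gaps~\cite{G73}.

\begin{Lem}\label{lem:mds}
Every MDS code satisfies (E).
\end{Lem}

\begin{IEEEproof}
Let $k$ be the dimension, let $\x\in C$, and let $D$ be a set of
$d=n-k+1$ coordinates. Exactly $q$ codewords agree with $\x$ outside
$D$, and any two of them differ throughout $D$.
Hence~(\ref{eq:first}) holds with $\lambda_1=\binom{n-1}{k-1}$.

We show by induction on $k$ that $\ip{Lf}{f}>\Lambda_1\ip{f}{f}$ for
every nonzero $f$ orthogonal to $V$ and to the constants. This gives
(E), and together with~(\ref{eq:first}) it gives
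\begin{equation}\label{eq:poincare}
 \sum_{\text{edges }\x\y}\bigl(f(\x)-f(\y)\bigr)^2\ge
 q\binom{n-1}{k-1}\sum_{\x}f(\x)^2
\end{equation}
for every $f$ of mean zero.

If $k=1$, then $V$ and the constants span all functions, and there is
nothing to prove. Let $k\ge2$. Each set $C_{i,a}=\{\x\in C:x_i=a\}$
becomes, when coordinate $i$ is deleted, an MDS code of length $n-1$,
dimension $k-1$ and minimum distance $d$. Its minimum distance graph is
the subgraph of $G(C)$ induced on $C_{i,a}$. Our function $f$ has mean
zero on each $C_{i,a}$, so we may apply~(\ref{eq:poincare}) to all these
codes and add. Every vertex lies in $n$ of them and every edge in
$n-d=k-1$ of them. Therefore
\[
 \frac{\ip{Lf}{f}}{\ip{f}{f}}\ge\frac{qn}{k-1}\binom{n-2}{k-2}
 =\frac{n}{n-1}\Lambda_1>\Lambda_1,
\]
as required.
\end{IEEEproof}

\begin{Thm}\label{thm:mds}
Every MDS code of dimension at least 3, other than a $(4,8,2)_2$ code,
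satisfies (S) and (E), and hence can be reconstructed.
\end{Thm}

\begin{IEEEproof}
Only (S) needs checking, and only for $q=2$, $k=3$. The sphere-packing
bound excludes a $(5,8,3)_2$ code, so $n\le4$. If $n=3$, the code is the
whole space and has every strength.
\end{IEEEproof}

\section{Reconstructing Perfect and Extended Perfect Codes}
\label{sec:perfect}

In this section $C$ has type $(r,j)$ with $r\ge1$, and $n_0=n-j$. For
$\z\in\Z_q^n$, let $\chi_\z(\x)=\exp(2\pi\sqrt{-1}\,\z\cdot\x/q)$; the
\emph{weight} of this character is $\wt(\z)$. The characters of weight 1
span the complexification of $V$. The Krawtchouk polynomial $K_i$ has
degree $i$ and leading coefficient $(-q)^i/i!$, and it satisfies
\begin{equation}\label{eq:kraw}
 \sum_{\z}K_i(\wt(\z))\chi_\z(\x)=
 \begin{cases}q^n&\text{if }\wt(\x)=i,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\psi$ be the sum of the Krawtchouk polynomials of degrees
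$0,\dots,r$ for length $n_0$. By Lloyd's theorem, which holds for every
$q$~\cite{L72,D73}, it has $r$ integer zeros
$1\le w_1<\dots<w_r\le n_0$. Thus
\begin{equation}\label{eq:psi}
 \psi(t)=\frac{q^r}{r!}\prod_{i=1}^r(w_i-t).
\end{equation}
Moreover, $\psi(0)=q^{n_0}/|C|$ is the size of a ball, and
$\psi(1)=\binom{n_0-1}{r}(q-1)^r$. Taking the Fourier transform of the
tiling by balls shows that a nontrivial character sums to zero over a
perfect code unless its weight is a zero of $\psi$. By deleting $j$
coordinates where $\z$ vanishes, we obtain
\begin{equation}\label{eq:dual}
 \ip{1}{\chi_\z}=0\ \text{ if }\wt(\z)\le n_0,\
 \wt(\z)\notin\{0,w_1,\dots,w_r\}.
\end{equation}
In particular, $C$ has strength $w_1-1$.

We also use the classification of perfect codes: an $r$-perfect code
with $r\ge2$ is a binary repetition code, or has the parameters of a
Golay code, or has $r=2$ and $q$ not a prime
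power~\cite{T73,ZL73,R77,B83,H84}. Whether the last case occurs is
open~\cite{B26}, and our proof covers it regardless.

Four lemmata lead to the main theorem.

\begin{Lem}\label{lem:local}
Let $\x\in C$, let $I$ and $J$ be disjoint sets of $r+1$ and $j$
coordinates, and choose $a_i\ne x_i$ for $i\in I$. Exactly one neighbor
$\y$ of $\x$ has $y_i=a_i$ for all $i\in I$ and differs from $\x$
throughout $J$.
\end{Lem}

\begin{IEEEproof}
Change $\x$ to $a_i$ in each coordinate $i\in I$, and delete $J$. The
resulting word is within distance $r$ of exactly one punctured codeword,
coming from some $\y\ne\x$. The inequality
$d_H(\x,\y)\le j+(r+1)+r=d$ must be an equality, which forces the stated
properties. Conversely, a neighbor with these properties is at distance
$r$ from that word after puncturing.
\end{IEEEproof}

For prime powers $q$, the possible parameters of diameter perfect codes
are discussed in~\cite{AAK01}. We need the following version for all
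$q$.

\begin{Lem}\label{lem:param}
Either $C$ is a binary repetition code; or $r=1$, $n_0=q+1$ and $C$ is
an MDS code of dimension $q-1$; or $j\le1$ and one of the following
holds:
\begin{itemize}
\item[(a)] $r=1$, $n_0\ge7$ and $w_1\ge4$, with $w_1=4$ only if $q=2$
and $n_0=7$;
\item[(b)] $r=2$, $n_0\ge25$ and $w_1\ge22$;
\item[(c)] $r=2$, $q=3$, $n_0=11$, and the $w_i$ are $6,9$;
\item[(d)] $r=3$, $q=2$, $n_0=23$, and the $w_i$ are $8,12,16$.
\end{itemize}
\end{Lem}

\begin{IEEEproof}
Let $r=1$. As $w_1=(n_0(q-1)+1)/q$ is an integer, $n_0=hq+1$ and
$w_1=h(q-1)+1$ for some $h\ge1$. If $h=1$, then
$|C|=q^{q-1}=q^{n-d+1}$. If $h\ge2$, we get (a); for $q=2$, note that
$n_0+1$ is a power of 2.

Let $r\ge2$. If the punctured code is a binary repetition code, so is
$C$. The Golay parameters give (c) and (d). Otherwise $r=2$ and $q$ is
not a prime power. With $\delta=w_2-w_1$, the discriminant of $\psi$ and
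the sum of its zeros give (cf.~\cite{R77})
\begin{align*}
 4(n_0-2)(q-1)&=q^2(\delta^2-1),\\
 4w_1&=q(\delta^2-1)+6-2\delta.
\end{align*}
So $\delta^2-1$ is a positive multiple of $q-1$. If $\delta\le3$, then
$q\in\{2,3,4,5,9\}$, which is excluded. Hence $\delta\ge4$ and $q\ge6$.
It follows that $n_0>2+15q/4$ and $w_1\ge22$, which gives (b).

In each of these four cases we have found that $n_0\ge(r+1)q$. Suppose
that $j\ge2$. Fix $\x$, $I$ and the $a_i$ as in Lemma~\ref{lem:local},
together with a set $J_0$ of $j-1$ coordinates outside $I$. Consider the
neighbors of $\x$ that carry the symbols $a_i$ on $I$ and differ from
$\x$ throughout $J_0$. Each of them differs from $\x$ in $r+1$ of the
remaining $n_0-r$ coordinates, and by Lemma~\ref{lem:local} these
$(r+1)$-sets partition the remaining coordinates. Two such neighbors are
at distance at least $d=(j-1)+2(r+1)$, so they differ from each other
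throughout $J_0$. Hence there are at most $q-1$ of them, and
$n_0-r\le(q-1)(r+1)$. This contradicts $n_0\ge(r+1)q$.
\end{IEEEproof}

In the next two lemmata we assume that one of (a)--(d) holds. The first
deals with characters of small weight.

\begin{Lem}\label{lem:low}
The graph $G(C)$ is regular, and (\ref{eq:first}) holds with
\begin{equation}\label{eq:lambda}
 \lambda_1=\Bigl(\frac{n-1}{2r+1}\Bigr)^{j}\,\psi(1)\Big/\binom{2r}{r}.
\end{equation}
Every character of weight $s$, $2\le s\le r+1$, is an eigenfunction of
$L$ with an eigenvalue $\Lambda_s>\Lambda_1$.
\end{Lem}

\begin{IEEEproof}
Prescribe symbols different from those of $\x\in C$ in $s$ coordinates,
and count the neighbors of $\x$ that carry them. For $s=r+1$,
Lemma~\ref{lem:local} shows that the count is $\lambda_{r+1}=1$ if
$j=0$, and $\lambda_{r+1}=(n-r-1)/(r+1)$ if $j=1$. Double counting shows
that the count is a constant $\lambda_s$ also for $s\le r$, with
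\[
 (d-s)\lambda_s=(n-s)(q-1)\lambda_{s+1}.
\]
So the graph is regular of degree $N=\lambda_0$, and
$\lambda_1=\lambda_{r+1}\binom{n-1}{r}(q-1)^r/\binom{d-1}{r}$, which
is~(\ref{eq:lambda}).

The same recurrence holds for the set of all words at distance $d$ from
$\x$. By inclusion and exclusion, a random neighbor of $\x$ and a random
word at distance $d$ from $\x$ therefore have the same distribution on
any $s\le r+1$ coordinates. Consequently, a character of weight
$s\le r+1$ is an eigenfunction with eigenvalue
\begin{equation}\label{eq:Ls}
 \Lambda_s=N\,\mathbf{E}\bigl[1-(1-q)^{-X}\bigr],
\end{equation}
where $X$ is the size of the intersection of a fixed $s$-set with a
random $d$-set of coordinates. The quantity in brackets is never
negative. Keeping only the contribution of $X=1$, we get
\[
 \frac{\Lambda_s}{\Lambda_1}\ge
 s\,\frac{\binom{n-d}{s-1}}{\binom{n-1}{s-1}}\ge
 s\,\frac{\binom{n_0-2r-1}{s-1}}{\binom{n_0}{s-1}}.
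\]
The right side increases with $n_0$. It is at least $8/7$ in case (a)
and at least $8/5$ in case (b). In case (d) its values for $s=2,3,4$ are
$32/23$, $360/253$ and $2240/1771$. In case (c) it is $12/11$ for $s=2$.
For $s=3$ in case (c), we evaluate~(\ref{eq:Ls}) directly:
$(\Lambda_1,\Lambda_3)$ is $(90,135)$ if $j=0$ and $(198,270)$ if $j=1$.
\end{IEEEproof}

The rest of the spectrum is bounded by Delsarte's polynomial
method~\cite{D73}, applied to an arbitrary function on the code. For
linear codes, the link between coset weights and Cayley graph
eigenvalues is familiar from linearity testing~\cite{BCHKS96}; no
linearity is used here.

\begin{Lem}\label{lem:high}
If $\ip{f}{f}=1$ and $f$ is orthogonal to all characters of weight at
most $r+1$, then $\ip{Lf}{f}>\Lambda_1$.
\end{Lem}

\begin{IEEEproof}
Put $\nu_f(t)=\sum_{\wt(\z)=t}|\ip{f}{\chi_\z}|^2$, and let
$p=\sum_{i=0}^dp_iK_i$ be a polynomial of degree $d$. Since no two
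distinct codewords are closer than $d$, (\ref{eq:kraw}) gives
\[
 \sum_{t=0}^np(t)\nu_f(t)=
 \frac{q^n}{|C|}\Bigl(p_0+p_d\bigl(N-\ip{Lf}{f}\bigr)\Bigr).
\]
This holds for any function of norm 1. Subtracting it from the same
identity for the constant function 1, we obtain
\begin{equation}\label{eq:lp}
 c\,\ip{Lf}{f}=\sum_{t=0}^np(t)\bigl(\nu_1(t)-\nu_f(t)\bigr),
\end{equation}
where $c=q^np_d/|C|$.

Write $w=w_1$, $m=r+2$ and $M=\max\{m,\lceil w/2\rceil\}$. We choose
$p(t)=(M-t)Q(t)$, where
\[
 Q(t)=\Bigl(1-\frac tn\Bigr)^j\prod_{i=1}^r
 \frac{(w_i-t)(w_i+1-t)}{w_i^2}.
\]
Comparing leading coefficients gives
$p_d=d!/(q^dn^j\prod_iw_i^2)$. Using~(\ref{eq:psi}) and
$q^n/|C|=q^j\psi(0)$, we find that $c=d!/(q\,n^j\,r!^2\,\psi(0))>0$.
Together with~(\ref{eq:lambda}), this yields
\[
 c\Lambda_1=d\Bigl(1-\frac1n\Bigr)^j\frac{\psi(1)}{\psi(0)}
 <\Theta:=(2r+2)\prod_{i=1}^r\Bigl(1-\frac1{w_i}\Bigr).
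\]
It now suffices to show that $c\,\ip{Lf}{f}\ge\Theta$.

By~(\ref{eq:dual}), and since $p(n)=0$ when $j=1$, we have
$\sum_tp(t)\nu_1(t)=p(0)$. Next we claim that
$\sum_tp(t)\nu_f(t)\le p(m)$. By hypothesis $\nu_f(t)=0$ for $t<m$. As
the $w_i$ are integers, $Q(t)\ge0$ for $t=0,\dots,n$, and so the terms
with $t\ge M$ are nonpositive. This proves the claim if $M=m$. If $M>m$,
then $2(M-1)<w$, and (\ref{eq:dual}) shows that the characters of weight
less than $M$ are orthonormal on $C$. Bessel's inequality gives
$\sum_{t<M}\nu_f(t)\le1$. All linear factors of $p$ are nonnegative and
decreasing on $[0,M]$, so the claim follows in this case too.

By~(\ref{eq:lp}), $c\,\ip{Lf}{f}$ is therefore at least
\[
 \Phi:=p(0)-p(m)=mQ(0)+(M-m)\bigl(Q(0)-Q(m)\bigr).
\]
The second term is nonnegative, so
\begin{equation}\label{eq:crude}
 \Phi\ge m\prod_{i=1}^r\Bigl(1+\frac1{w_i}\Bigr).
\end{equation}
If $w\ge2m$, then
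\[
 \frac{Q(m)}{Q(0)}\le\frac{(w-m)(w+1-m)}{w(w+1)}
 =1-\frac{m(2w+1-m)}{w(w+1)},
\]
and since $Q(0)\ge1+1/w$ we also have
\begin{equation}\label{eq:fine}
 \Phi\ge m\Bigl(1+\frac1w\Bigr)+
 \Bigl(\frac w2-m\Bigr)\frac{m(2w+1-m)}{w^2}.
\end{equation}
We check that $\Phi\ge\Theta$ in each case.
\begin{itemize}
\item[(a)] Here $\Theta=4-4/w$. For $w\le7$, (\ref{eq:crude}) gives
$\Phi\ge3+3/w\ge\Theta$. For $w\ge8$, (\ref{eq:fine}) gives
$\Phi\ge6-18/w+18/w^2>\Theta$.
\item[(b)] Here $w\ge22$, and (\ref{eq:fine}) gives
$\Phi\ge8-34/w+48/w^2>6>\Theta$.
\item[(c)] By (\ref{eq:crude}), $\Phi\ge140/27>40/9=\Theta$.
\item[(d)] By (\ref{eq:crude}), $\Phi\ge3315/512>385/64=\Theta$.
\end{itemize}
This completes the proof.
\end{IEEEproof}

Call a diameter perfect code \emph{exceptional} if it is an MDS code of
dimension at most 2, or a binary code with parameters $(4,8,2)$,
$(7,16,3)$ or $(8,16,4)$.

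\begin{Thm}\label{thm:main}
Every diameter perfect code that is not exceptional satisfies (S) and
(E). Every diameter perfect code $C$ that is not an MDS code of
dimension at most 2 can be reconstructed from $G(C)$, in time polynomial
in $|C|$.
\end{Thm}

\begin{IEEEproof}
Let $C$ be a code that is not exceptional. By Theorem~\ref{thm:mds} and
Lemma~\ref{lem:param}, we may assume that one of (a)--(d) holds. Then
$w_1\ge5$, so $C$ has strength 4 and satisfies (S). The span of the
characters of weight at most $r+1$ is invariant under $L$, and hence so
is its orthogonal complement. By Lemma~\ref{lem:low}, the only
eigenspaces in this span with eigenvalue at most $\Lambda_1$ are the
constants and $V$. By Lemma~\ref{lem:high}, all eigenvalues on the
complement exceed $\Lambda_1$. This proves (E), and
Lemma~\ref{lem:reduce} reconstructs $C$.

The $(4,8,2)_2$, $(7,16,3)_2$ and $(8,16,4)_2$ codes are unique up to
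equivalence, and their graphs have degrees 6, 7 and 14. The only
nonexceptional codes with at most 16 codewords are $\Z_2^3$, $\Z_2^4$
and the $(5,16,2)_2$ code, whose graphs have degrees 3, 4 and 10. The
three exceptional codes are thus recognized by order and degree.
\end{IEEEproof}

\begin{Cor}\label{cor:perfect}
Among the $r$-perfect and extended $r$-perfect codes with $r\ge1$ and
more than two codewords, over all alphabets, weakly isometric codes are
equivalent.
\end{Cor}

\begin{IEEEproof}
By Lemma~\ref{lem:param}, and since there is no $(5,9,4)_3$ code, the
only MDS code of dimension at most 2 in this class is the ternary
Hamming code of length 4. It is unique up to equivalence, and no other
code in the class has nine codewords. Theorem~\ref{thm:main} covers the
rest.
\end{IEEEproof}

\section{Automorphism Groups}\label{sec:aut}

The next theorem contains the results of~\cite{MOPS09} on automorphism
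groups of binary 1-perfect and extended 1-perfect codes.

\begin{Thm}\label{thm:aut}
Every weak isometry between nonexceptional diameter perfect codes
extends to a unique equivalence. In particular,
$\Aut(C)\cong\Aut(G(C))$ for every such code.
\end{Thm}

\begin{IEEEproof}
The first statement follows from Theorem~\ref{thm:main} and
Lemma~\ref{lem:reduce}. It shows that the restriction homomorphism
$\Aut(C)\to\Aut(G(C))$ is bijective.
\end{IEEEproof}

The three small binary codes do have to be excluded, as does the ternary
Hamming code of length 4. In the following table, $K_{a\times2}$ is the
complete multipartite graph with $a$ parts of size 2, and $F$ is a
perfect matching.
\[
\begin{array}{llrr}
 C&G(C)&|\Aut(C)|&|\Aut(G(C))|\\ \hline
 (4,8,2)_2&K_{4\times2}&192&2^4\cdot4!\\
 (7,16,3)_2&K_{8,8}-F&2688&2\cdot8!\\
 (8,16,4)_2&K_{8\times2}&21504&2^8\cdot8!\\
 (4,9,3)_3&K_9&432&9!
\end{array}
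\]

\begin{Cor}
For a code as in Corollary~\ref{cor:perfect}, the groups $\Aut(C)$ and
$\Aut(G(C))$ are isomorphic if and only if $C$ is not one of the last
three codes in the table.
\end{Cor}

\section{Codes That Cannot Be Reconstructed}\label{sec:limits}

The restriction on the dimension in Theorem~\ref{thm:main} cannot be
removed. An MDS code of dimension 1 has the graph $K_q$, whatever its
length. An affine plane of order $q$ gives a $(q+1,q^2,q)_q$ code, with
the points as codewords and the parallel classes as coordinates. Its
graph is $K_{q^2}$. Nonisomorphic planes, such as those of order 9, thus
give inequivalent MDS codes of dimension 2 with the same parameters and
the same graph.

Nor does the theorem extend to \emph{mixed} codes, in which the alphabet
depends on the coordinate. A standard construction of mixed perfect
codes from partitions shows this.

\begin{Thm}\label{thm:mixed}
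If $n\ge16$ is a power of 2, then $\Z_n\times\Z_2^n$ contains
inequivalent 1-perfect codes with isomorphic minimum distance graphs.
\end{Thm}

\begin{IEEEproof}
Let $C\subset\Z_2^n$ be an extended 1-perfect code whose words have even
weight, and let $\mathbf{e}_i$, $i\in\Z_n$, be the unit vectors. The $n$
translates $C_i=C+\mathbf{e}_0+\mathbf{e}_i$ are disjoint and have size
$2^{n-1}/n$, so they partition the words of even weight. Put
\[
 D=\{(i,\x):i\in\Z_n,\ \x\in C_i\}.
\]
This code has minimum distance 3 and $2^{n-1}$ codewords, and a ball of
radius 1 has $2n$ elements. Hence $D$ is 1-perfect. Two codewords
$(i,\x)$ and $(l,\y)$ are at distance 3 exactly when $d_H(\x,\y)=2$. So
$G(D)$ is the halved $n$-cube, whatever the choice of $C$.

An equivalence between two codes of this form must fix the nonbinary
coordinate, and therefore induces an equivalence between the underlying
binary codes. Inequivalent choices of $C$ exist for every such
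$n$~\cite{V62}.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

Apart from MDS codes of dimension at most two, the diameter perfect
codes over any alphabet are determined by their minimum distance graphs.
Equivalence of these codes can thus be tested, and outside three small
cases their automorphism groups can be computed, on a graph with one
vertex for each codeword. The proof needs only the two properties (S)
and (E), so it applies to any other family for which they can be
verified. We have not determined which mixed perfect codes can be
reconstructed; in particular, we do not know whether failures occur for
alphabet sizes other than those of Theorem~\ref{thm:mixed}.

\end{document}
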